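\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\Bool}{\mathbb B}
\newcommand{\sh}{{\upharpoonright}}
\newcommand{\qu}[1]{\langle #1\rangle}
\newcommand{\some}{\mathsf{some}\;}
\newcommand{\test}{\mathsf{test}}
\newcommand{\halt}{\mathtt{halt}}
\newcommand{\fail}{\mathtt{fail}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\Sim}{\mathit{Sim}}

\title{A Finite Semantics for Recursion Schemes with Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

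\begin{abstract}
The tree denoted by a recursion scheme has a decidable monadic second order
theory. We extend this result to schemes that build finite data terms, submit
them to a fixed function $h$ from terms to trees, and recurse over the answers
at arbitrary simple types. Model checking for these schemes is decidable if and
only if inverse images of regular tree languages under $h$ are effectively
regular.

In particular, a scheme may compute with addition, multiplication,
exponentiation, and all functions on the positive integers obtained from these
by iteration. This yields trees that no ordinary scheme of any level denotes.
We also determine for which $h$ decidability survives when the types of the
recursion may themselves mention data.
\end{abstract}

\section{Introduction and Related Work}

Recursion schemes are simply-typed recursive programs that produce infinite
trees. Aehlig~\cite{Aehlig} showed that it is decidable whether such a tree is
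accepted by an automaton with trivial acceptance condition. His proof
interprets every type by a finite set built from the states of the automaton.
Independently, Ong~\cite{Ong} proved decidability for all of monadic second
order logic (MSO). Type systems and finite semantics that account for
priorities were found later~\cite{KO,SWKrivine,SWModel,GM}. The logic has since
been enriched by boundedness properties, for all schemes~\cite{Parys,BP} and,
in a different way, for safe ones~\cite{BCCP}.

Here we enlarge the class of \emph{trees}. A scheme uses only finitely many
types, and this limits what it can compute. It can double a Church numeral in a
loop, but it cannot exponentiate one in a loop, since each exponentiation needs
its argument at a higher type. On the other hand, a type of numbers with
successor, predecessor and zero test makes model checking undecidable. To
locate the border we study the following problem.
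\begin{quote}
Fix any function $h$ from finite terms to finite or infinite trees, the
\emph{oracle}. Allow a scheme to build terms $d$, to pass them around, and to
define objects of higher type by recursion over $h(d)$. For which $h$ is model
checking decidable?
\end{quote}
We answer this for every $h$. Suppose first that the recursion over $h(d)$
takes place at ordinary simple types. Then MSO model checking is decidable
exactly if $h^{-1}$ effectively preserves regularity (Theorem~\ref{th:main}).
If these types may also mention data, one further condition is necessary and
sufficient: the inverse images must need non-elementarily fewer states than the
original languages, in the sense of Definition~\ref{def:oracle}
(Theorem~\ref{th:all}). In both settings, if the values of $h$ are finite
trees, decidability for trivial automata already implies decidability for MSO.

Without queries to the oracle we recover the theorems of Aehlig and Ong. Taking
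for $h$ the evaluation of arithmetic expressions gives a strictly larger class
of trees with decidable MSO theory (Corollary~\ref{cor:arith}). The border is
rather fine. Together with the successor one may add the operation
$x\mapsto 1^3+\dots+x^3$, but not $x\mapsto 1+\dots+x$.

The closest earlier result is the transfer theorem of Salvati and
Walukiewicz~\cite{SWTransfer}: evaluation of an infinite term with finitely
many types and variables preserves decidability of MSO. This corresponds to
reading one fixed tree. Our schemes make infinitely many queries, which they
compute themselves.

We use several known ideas. Recursion over an input tree at higher types comes
from higher-order tree transducers~\cite{EV,KTU}. Our annotations are those of
Kobayashi and Ong~\cite{KO}, extended by classes of data, and
Section~\ref{sec:sound} adapts the argument with residuals
of~\cite{SWKrivine}. Using the syntactic classes of a non-regular language as
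counter values is due to Zetzsche, Kuske and Lohrey~\cite{ZKL}, in the setting
of full trios; see also~\cite{BKSZ}. The periodicity of fast-growing functions
has long been used to extend the monadic theory of one
successor~\cite{ER,Siefkes,CT} and to obtain operations that preserve
regularity~\cite{SM,CGG}. We need more than periodicity, because a scheme can
nest its operations to unbounded depth. The function $1+\dots+x$ is periodic
modulo every number and is nevertheless excluded.

Sections~\ref{sec:aut} and~\ref{sec:schemes} introduce automata and schemes
with an oracle. Section~\ref{sec:sem} defines the finite semantics, and
Section~\ref{sec:sound} proves it sound and complete.
Sections~\ref{sec:count} and~\ref{sec:impred} show that our two conditions on
the oracle are necessary. Section~\ref{sec:arith} treats arithmetic, and
Section~\ref{sec:mc} derives the main theorems.

\section{Automata and Finite Congruences}\label{sec:aut}

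Alphabets are finite and ranked, and trees may be infinite. We put
$\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$.

\begin{defi}
An \emph{automaton} $\A$ has a finite set $Q$ of states, an initial state
$q_0$, a set $C=\{0,\dots,m\}$ of priorities, and a transition function
$\delta$. Here $\delta(q,a)$ is a set of sets of triples $(i,c,q')$, where $i$
is the number of a child of the letter $a$, $c\in C$ and $q'\in Q$.

Acceptance is defined by a game that starts at the root in state $q_0$. At an
$a$-node in state $q$, Eve picks $X\in\delta(q,a)$ and Adam picks
$(i,c,q')\in X$. The play moves, with priority $c$, to the $i$-th child in
state $q'$. A player who cannot move loses. Eve wins an infinite play if the
largest priority occurring infinitely often is even. The tree is accepted if
Eve has a winning strategy.

The automaton is \emph{trivial} if $C=\{0\}$ and each $X$ has exactly one
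triple for each child.
\end{defi}

These are alternating parity automata, and the trivial ones are those
of~\cite{Aehlig}. We use three standard facts~\cite{GTW}. Parity games are
determined, the winner of a finite parity game is computable, and automata and
MSO sentences effectively define the same sets of trees.

Let $\Omega$ be a finite many-sorted first-order signature. We write $\kappa$
for its sorts and $T_\Omega$ for its set of finite closed terms, which we
assume non-empty.

\begin{defi}
A \emph{finite congruence} is an equivalence on $T_\Omega$ with finitely many
classes that relates only terms of equal sort and is compatible with the
operations. It is presented by the finite quotient algebra. A set
$K\subseteq T_\Omega$ is \emph{regular} if it is a union of classes of a finite
congruence. To \emph{compute} $K$ means to compute such a congruence and the
classes in question.
\end{defi}

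\begin{defi}\label{def:oracle}
An \emph{oracle} is a function $h$ from $T_\Omega$ to the trees over an
alphabet $\Delta$. It is
\begin{itemize}
\item \emph{finite-valued}, if every $h(d)$ is a finite tree;
\item \emph{reflecting}, if for every automaton $\A$ the set
$\{d\mid \A\text{ accepts }h(d)\}$ is regular and can be computed from $\A$;
\item \emph{contracting}, if for every $k$ there is a finite congruence $\sim$,
with $N$ classes say, such that for $d\sim d'$ no automaton with at most
$\exp_k(N)$ states and priorities at most $k$ distinguishes $h(d)$ from
$h(d')$.
\end{itemize}
\end{defi}

\begin{exa}\label{ex:contract}
Identify $n$ with the numeral $\mathtt s^n\mathtt z$. The identity on numerals
is reflecting. It is not contracting, since two of $0,\dots,N$ are congruent
and $N+1\le 2^N$ states suffice to separate them.

The oracle $n\mapsto(\exp_n(1))!$ has both properties. On numerals, an
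automaton with $M$ states is equivalent to a deterministic bottom-up automaton
with $2^M$ states. So it treats all $m!$ with $m\ge 2^M$ alike, which gives
reflection. For contraction, identify all $n\ge t$, where $t$ is so large that
$\exp_t(1)\ge\exp_{k+1}(t+1)$.
\end{exa}

\section{Recursion Schemes with an Oracle}\label{sec:schemes}

Fix an oracle $h$. \emph{Types} are given by
$\tau::=\iota\mid\tau\to\tau\mid\kappa\to\tau$. Every type thus has the form
$\alpha_1\to\dots\to\alpha_n\to\iota$, where each $\alpha_i$ is a type or a
sort. Sorts and $\iota$ have level $0$, and the level of $\alpha\to\tau$ is
$\max(\mathrm{level}(\alpha)+1,\mathrm{level}(\tau))$. A \emph{data term} is an
$\Omega$-term, possibly with variables. A terminal of arity $n$ takes $n$
arguments of type $\iota$.

\begin{defi}
An \emph{$h$-scheme} has finitely many terminals, typed non-terminals $F$ and
typed \emph{readers} $R$. One non-terminal $S$ of type $\iota$ is the start
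symbol. There is one rule for each $F$, and one for each $R$ and $a\in\Delta$:
\[
F\,\vec x=e_F,\qquad\qquad R[a(y_1,\dots,y_n)]\,\vec x=e_{R,a}.
\]
The bodies have type $\iota$. They are built by application from terminals, the
parameters $\vec x$, and data terms over these parameters. In addition,
\begin{itemize}
\item $e_F$ may contain non-terminals and \emph{queries} $R\qu d$, for data
terms $d$ over $\vec x$;
\item $e_{R,a}$ may contain $R'[y_i]$, for any reader $R'$.
\end{itemize}
Both $R\qu d$ and $R[y]$ have the type of $R$. The \emph{level} of the scheme
is the largest level of a non-terminal or reader. The scheme is
\emph{predicative} if no sort occurs in the type of a reader.
\end{defi}

Closed terms of type $\iota$, which may contain constants $R[u]$ for
$\Delta$-trees $u$, are reduced at the head:
\[
F\,\vec r\to e_F[\vec r/\vec x],\qquad
R\qu d\,\vec r\to R[h(d)]\,\vec r,\qquad
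R[a(\vec u)]\,\vec r\to e_{R,a}[\vec u/\vec y,\vec r/\vec x].
\]
If a term reduces to $a\,r_1\dots r_n$ with $a$ a terminal, its \emph{tree} has
root $a$ and the trees of the $r_i$ as subtrees. If it reduces forever, its
tree is a leaf $\bot$. The scheme \emph{denotes} the tree of $S$. Ordinary
recursion schemes are the $h$-schemes without sorts and readers.

We allow abstractions in the bodies $e_F$ as a shorthand. An abstraction, after
$\eta$-expansion, stands for a new non-terminal applied to its free variables.

\begin{exa}\label{ex:tower}
Let $h$ evaluate arithmetic expressions to numerals. For each type $\tau$
without sorts, a predicative scheme may use the reader
\[
I[\mathtt z]\,\varphi\,x\,\vec z=x\,\vec z,\qquad
I[\mathtt s(y)]\,\varphi\,x\,\vec z=\varphi\,(I[y]\,\varphi\,x)\,\vec z
\]
of type $(\tau\to\tau)\to\tau\to\tau$. So a number can serve as a Church
numeral at any such type. With $\tau=\iota$, the rules
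\[
S=F\,1,\qquad F\,x=\mathtt f\,(I\qu x\,\mathtt g\,\mathtt a)\,(F\,2^x)
\]
denote a comb whose $i$-th side branch, for $i\ge0$, is
$\mathtt g^{\exp_i(1)}\mathtt a$.
\end{exa}

\begin{rem}\label{rem:delay}
To decide MSO it suffices to consider schemes whose tree contains no $\bot$. As
in continuous normalisation~\cite{Aehlig}, put a new unary terminal $\beta$ in
front of every body. The old tree arises from the new one by deleting the
finite maximal $\beta$-chains and replacing the infinite ones by $\bot$.
Sentences can be translated effectively along this interpretation.
\end{rem}

\section{Finitary Semantics and Proof Game}\label{sec:sem}

Fix an $h$-scheme, an automaton $\A$ over its terminals, and a finite
congruence $\sim$.

\begin{defi}
For a sort $\kappa$ let $V(\kappa)$ be the set of $\sim$-classes of that sort.
For $\tau=\alpha_1\to\dots\to\alpha_n\to\iota$ put
\[
\Theta(\tau)=V(\alpha_1)\times\dots\times V(\alpha_n)\times Q,\qquad
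V(\tau)=\mathfrak P(C\times\Theta(\tau)).
\]
For $v\in V(\tau)$ and $c\in C$ let
$v\sh c=\{(c',\theta)\mid(\max(c,c'),\theta)\in v\}$. For a class $v$ let
$v\sh c=v$.
\end{defi}

All these sets are finite. An element $(c,(\vec v,q))$ of a value permits a
call in state $q$ with arguments of values $\vec v$, provided that the largest
priority seen until then is $c$.

A \emph{context} $\Gamma$ assigns values to variables, and $\Gamma\sh c$ is
defined pointwise. We write $[d]_\Gamma$ for the class obtained by evaluating
the data term $d$ in the quotient algebra.

\begin{defi}\label{def:game}
The \emph{proof game} is a parity game on judgements $\Gamma\vdash e:\theta$,
where $e$ has a type $\tau$ and $\theta\in\Theta(\tau)$. Moves have priority
$0$ unless stated otherwise.
\begin{enumerate}
\item At $\Gamma\vdash x:\theta$ the play ends. Eve wins iff
$(0,\theta)\in\Gamma(x)$.
\item At $\Gamma\vdash a:(\vec v,q)$, with $a$ a terminal, the play ends. Eve
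wins iff some $X\in\delta(q,a)$ has $(c,q')\in v_i$ for all $(i,c,q')\in X$.
\item From $\Gamma\vdash e\,d:\theta$, with $d$ a data term, the play moves to
$\Gamma\vdash e:([d]_\Gamma,\theta)$.
\item At $\Gamma\vdash e\,e':\theta$, with $e'$ of type $\tau'$, Eve picks
$v\in V(\tau')$. Adam either goes \emph{left}, to $\Gamma\vdash e:(v,\theta)$,
or picks $(c,\theta')\in v$ and goes \emph{right}, with priority $c$, to
$\Gamma\sh c\vdash e':\theta'$.
\item From $\Gamma\vdash F:(\vec v,q)$ the play moves to
$(\vec x\mapsto\vec v)\vdash e_F:q$. From
$\Gamma\vdash R[a(\vec u)]:(\vec v,q)$ it moves to
$(\vec x\mapsto\vec v)\vdash e_{R,a}[\vec u/\vec y]:q$.
\item At $\Gamma\vdash R\qu d:\theta$ Eve picks a closed term
$d'\in[d]_\Gamma$, and the play moves to $\vdash R[h(d')]:\theta$.
\end{enumerate}
The congruence is \emph{adequate} if $\vdash R[h(d)]:\theta$ and
$\vdash R[h(d')]:\theta$ have the same winner for all $R$, $\theta$ and
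$d\sim d'$.
\end{defi}

\begin{rem}\label{rem:once}
Bodies of readers contain neither queries nor non-terminals, so a play uses
rule~6 at most once. If $\sim$ is adequate, it therefore does not matter which
player picks $d'$.
\end{rem}

\begin{lem}\label{lem:reader}
One can compute an automaton $\B_\sim$ over $\Delta$, with priorities $C$ and
the pairs $(R,\theta)$ as states, that accepts $u$ from $(R,\theta)$ iff Eve
wins from $\vdash R[u]:\theta$. If the scheme is predicative, $\B_\sim$ does
not depend on $\sim$.
\end{lem}
\begin{proof}
From $\vdash R[a(\vec u)]:\theta$ the play enters the body and descends in it,
until it ends or reaches a judgement $\Gamma\vdash R'[u_i]:\theta'$. There
$\Gamma$ is irrelevant. This round is a finite game that depends only on $R$,
$\theta$ and $a$. Take a strategy of Eve for the round that avoids the endings
lost by her. Collect the triples $(i,c,(R',\theta'))$ it can lead to, where $c$
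is the largest priority on the way. The sets so obtained form the transition of
$\B_\sim$ at $(R,\theta)$ and $a$. Strategies of Eve in the two games then
correspond round by round, and the largest priority seen infinitely often is
preserved. In the predicative case no sort occurs in a round.
\end{proof}

In general, adequacy is a circular requirement: refining $\sim$ enlarges
$\B_\sim$, which may call for a further refinement. Predicativity and
contraction are two ways of breaking the circle.

\begin{prop}\label{prop:dec}
Let $h$ be reflecting, and let the scheme be predicative or $h$ contracting.
Then one can compute an adequate congruence and the winner of its proof game
from $\vdash S:q_0$.
\end{prop}
\begin{proof}
For a given $\sim$ we can compute the regular sets
\[
K_{R,\theta}=\{d\mid\B_\sim\text{ accepts }h(d)\text{ from }(R,\theta)\}.
\]
Adequacy says that these are unions of $\sim$-classes, which is decidable. So
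we find an adequate congruence by search, provided there is one.

In the predicative case the finitely many $K_{R,\theta}$ do not depend on
$\sim$, and a common refinement of their congruences is adequate. Otherwise
note that $|\Theta(\tau)|$ is bounded by an elementary function of the number
$N$ of classes. Hence there is a $k$, independent of $\sim$, such that
$\B_\sim$ has at most $\exp_k(N)$ states and priorities at most $k$. The
congruence that contraction provides for this $k$ is adequate.

Now let plays end at the judgements of rule~6, won by Eve iff
$[d]_\Gamma\subseteq K_{R,\theta}$. Only $S$ and subexpressions of the bodies
$e_F$ remain reachable. So the game is finite and can be solved.
\end{proof}

\section{Truth Relation and Proof of Soundness and Completeness}\label{sec:sound}

Assume that the denoted tree contains no $\bot$. The acceptance game can then
be played on pairs $(r,q)$ of a closed term of type $\iota$ and a state. A
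reduction step is a move of priority $0$. At $(a\,\vec r,q)$ the players pick
$X$ and $(i,c,q')$ as before and move to $(r_i,q')$.

Let $P$ be the player who wins from $(S,q_0)$, and fix a winning strategy. Let
$W$ be the set of finite plays that follow this strategy and end in a pair
$(r,q)$. We order $W$ by the prefix relation. For $w\le w'$ let $c(w,w')$ be
the largest priority between $w$ and $w'$, with $c(w,w)=0$.

\begin{defi}
Let $w\in W$ and $v\in V(\alpha)$, and let $r$ be closed of type or sort
$\alpha$. We define $v\Vdash_w r$ by induction on $\alpha$. For a sort it means
$r\in v$. For a type, let
\[
U_w(r)=\{(c(w,w'),(\vec v,q))\mid w\le w'\in W,\ w'\text{ ends in }
(r\,r_1\dots r_n,q),\ v_i\Vdash_{w'}r_i\text{ for all }i\}.
\]
Then $v\Vdash_w r$ means $U_w(r)\subseteq v$ if $P$ is Eve, and
$U_w(r)\cap v=\emptyset$ if $P$ is Adam.
\end{defi}

\begin{lem}\label{lem:shift}
If $v\Vdash_w r$ and $w\le w'$, then $v\sh c(w,w')\Vdash_{w'}r$.
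\end{lem}
\begin{proof}
This is clear for sorts. For types, $(c',\theta)\in U_{w'}(r)$ implies
$(\max(c(w,w'),c'),\theta)\in U_w(r)$. The latter pair is in $v$ iff the former
is in $v\sh c(w,w')$.
\end{proof}

\begin{thm}\label{th:sound}
If $\sim$ is adequate, $\A$ accepts the denoted tree iff Eve wins the proof
game from $\vdash S:q_0$.
\end{thm}
\begin{proof}
It suffices to show that $P$ wins the proof game. By Remark~\ref{rem:once} we
may let $P$ choose in rule~6. Say that $\Gamma\vdash e:(\vec v,q)$
\emph{matches} $w\in W$ if $w$ ends in $(e\eta\,\vec r,q)$ for a closed
substitution $\eta$ such that
\[
\Gamma(x)\Vdash_w\eta(x)\ \text{ for all }x,\qquad
v_i\Vdash_w r_i\ \text{ for all }i.
\]
The initial judgement matches the initial play. We show that from a judgement
matching $w$ the player $P$ either wins at once, or can ensure that the next
judgement matches some $w'\ge w$ and is reached with priority $c(w,w')$. The
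cases follow Definition~\ref{def:game}.
\begin{enumerate}
\item The play $w$ itself witnesses $(0,\theta)\in U_w(\eta(x))$. So
$(0,\theta)\in\Gamma(x)$ iff $P$ is Eve.
\item If the extension of $w$ by $X$ and $(i,c,q')$ lies in $W$, then
$(c,q')\in U_w(r_i)$. If $P$ is Eve, her strategy gives an $X$ for which this
holds of all triples, so all have $(c,q')\in v_i$. If $P$ is Adam, his strategy
gives one such triple in each $X$, and it has $(c,q')\notin v_i$.
\item As $\sim$ is a congruence, $d\eta\in[d]_\Gamma$. The next judgement
matches $w$.
\item Let $U=U_w(e'\eta)$. A move left leads to a judgement matching $w$,
provided that $v\Vdash_w e'\eta$. Consider a move right with
$(c,\theta')\in U$, witnessed by $w'$. Then $c=c(w,w')$, and the next judgement
matches $w'$ by Lemma~\ref{lem:shift}. If $P$ is Eve, she picks $v=U$. If $P$
is Adam, he goes right with an element of $v\cap U$ if there is one, and left
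otherwise.
\item Extend $w$ by the reduction step. The next judgement matches this
extension, with the substitution $\vec x\mapsto\vec r$, by
Lemma~\ref{lem:shift} and $v\sh0=v$.
\item The player $P$ picks $d'=d\eta$. Again extend $w$ by the reduction step.
\end{enumerate}
Rules 3 and 4 shorten the expression, so an infinite play uses rule~5
infinitely often. The matching plays $w_0\le w_1\le\dots$ then converge to an
infinite play of the acceptance game won by $P$. The priorities in the proof
game are the maxima $c(w_j,w_{j+1})$ of consecutive blocks of that play. Hence
both plays have the same largest priority occurring infinitely often.
\end{proof}

\section{Counting with a Non-Regular Set}\label{sec:count}

We turn to necessity. Let $K\subseteq T_\Omega$ be arbitrary. A
\emph{$K$-program} is a scheme without readers. Its terminals are $\halt$ and
$\fail$ of arity $0$ and an infix $+$ of arity $2$. For every sort it may use a
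constant $\test\colon\kappa\to\iota\to\iota\to\iota$, where
$\test\,d\,r_1\,r_2$ reduces to $r_1$ if $d\in K$ and to $r_2$ otherwise. The
program \emph{halts} if its tree contains $\halt$. One should read $+$ as
non-deterministic choice; an empty sum is $\fail$.

\begin{lem}\label{lem:count}
If halting is decidable for $K$-programs of level at most $2$, then $K$ is
regular. Moreover, $K$ can be computed from a decision procedure.
\end{lem}
\begin{proof}
A \emph{probe} of sort $\kappa$ is a set $\{d\mid E[d]\in K\}$ or
$\{d\mid E[d]\notin K\}$, where $E$ is a closed $\Omega$-term with one hole of
sort $\kappa$. Having the same sort and lying in the same probes is a
congruence, and $K$ is a union of its classes.

Suppose that $K$ is not regular. Then some sort $\kappa_0$ has infinitely many
classes. We choose probes $Y_0,Y_1,\dots$ of this sort such that no $Y_i$ is
contained in $Y_0\cup\dots\cup Y_{i-1}$. Assume that infinitely many classes
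lie outside this union, and take a probe separating two of them. The probe or
its complement contains infinitely many of them. Let $Y_i$ be the other one.

We now simulate a two-counter machine. Write $\some x.\,e$ for
$\mathit{Gen}_\kappa(\lambda x.e)$, where $\kappa$ is the sort of $x$ and
\[
\mathit{Gen}_\kappa\,\varphi=\sum_{f\colon\kappa_1\dots\kappa_n\to\kappa}
\some x_1.\,\dots\,\some x_n.\;\varphi\,(f(\vec x)).
\]
This chooses an arbitrary closed term for $x$. Let $\nu$ map the closed terms
of sort $\kappa_0$ to $\mathbb N$. A pair $(\zeta,\sigma)$ of closed terms
\emph{represents} $\nu$ if
\begin{itemize}
\item $\zeta\,d\,r_1\,r_2$ reduces to $r_1$ if $\nu(d)=0$, and to $r_2$
otherwise;
\item $\sigma\,d\,d'\,r$ reduces to $r$ if $\nu(d')=\nu(d)+1$, and to $\fail$
otherwise.
\end{itemize}
Let $g$ decide a probe $Y$ in the way $\test$ decides $K$, and put
\[
\sigma^g=\lambda x\,x'\,z.\;g\,x'\,\fail\,
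\bigl(g\,x\,(\zeta\,x'\,z\,\fail)\,(\sigma\,x\,x'\,z)\bigr).
\]
Then $(g,\sigma^g)$ represents the function that is $0$ on $Y$ and $\nu+1$
elsewhere. The following rules start from $\nu=0$ and take this step for an
arbitrary finite sequence of probes.
\begin{align*}
S&=B\,(\lambda x\,z_1z_2.\,z_1)\,(\lambda x\,x'z.\,\fail)\\
B\,\zeta\,\sigma&=\bigl(\some x.\;\zeta\,x\,(M_0\,\zeta\,\sigma\,x\,x)\,\fail\bigr)\\
&\qquad+\sum_\kappa\bigl(G_\kappa\,\test\,\zeta\,\sigma
 +G_\kappa\,(\lambda x\,z_1z_2.\,\test\,x\,z_2\,z_1)\,\zeta\,\sigma\bigr)\\
G_\kappa\,g\,\zeta\,\sigma&=\bigl[B\,g\,\sigma^g\bigr]
 +\sum_{f\colon\kappa_1\dots\kappa_n\to\kappa}\ \sum_{i=1}^n
 \some(x_j)_{j\ne i}.\;G_{\kappa_i}\,(\lambda x_i.\,g\,(f(\vec x)))\,\zeta\,\sigma
\end{align*}
The summand in square brackets is present only for $\kappa=\kappa_0$.

Each instruction $i$ of the machine gets a non-terminal $M_i$, with $0$ the
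initial instruction. The body of $M_i\,\zeta\,\sigma\,x_1\,x_2$ is $\halt$ for
the halting instruction. For ``increment the first counter and go to $j$'' it
is
\[
\some x.\;\sigma\,x_1\,x\,(M_j\,\zeta\,\sigma\,x\,x_2).
\]
For ``if the first counter is zero go to $j$, else decrement it and go to $l$''
it is
\[
\zeta\,x_1\,(M_j\,\zeta\,\sigma\,x_1\,x_2)\,
\bigl(\some x.\;\sigma\,x\,x_1\,(M_l\,\zeta\,\sigma\,x\,x_2)\bigr).
\]
The second counter is treated symmetrically. All variables have level at most
$1$, so the program has level $2$.

Every pair passed to $B$ represents some $\nu$, and the calls of the $M_i$
follow the run of the machine from zero counters, with counter values
$\nu(x_1)$ and $\nu(x_2)$. So if the program halts, the machine does.
Conversely, let the machine halt with counters bounded by $n$. Choosing the
probes $Y_n,\dots,Y_0$ in this order yields a $\nu$ that takes all values
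$0,\dots,n$, so the whole run can be followed. This contradicts decidability,
and $K$ is regular.

To compute $K$, enumerate all finite congruences together with a set of marked
classes. Indexing $\mathit{Gen}$ by classes instead of sorts gives
non-terminals $\mathit{Gen}_v$ that choose exactly the members of $v$. The
program
\[
S=\sum_{v\text{ marked}}\mathit{Gen}_v(\lambda x.\,\test\,x\,\fail\,\halt)
+\sum_{v\text{ unmarked}}\mathit{Gen}_v(\lambda x.\,\test\,x\,\halt\,\fail)
\]
halts iff $K$ is not the union of the marked classes. So we can recognise a
correct candidate.
\end{proof}

\begin{prop}\label{prop:reflect}
If MSO is decidable for predicative $h$-schemes of level at most $2$, then $h$
is reflecting. For finite-valued $h$, decidability for trivial automata
suffices.
\end{prop}
\begin{proof}
Given $\A$, let $K=\{d\mid\A\text{ accepts }h(d)\}$. Turn a $K$-program into an
$h$-scheme by the rules
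\[
\test\,x\,z_1\,z_2=\mathtt{if}\;R\qu x\;z_1\,z_2,\qquad
R[a(y_1,\dots,y_n)]=a\,R[y_1]\dots R[y_n],
\]
where $\mathtt{if}$ and the letters of $\Delta$ are new terminals. At an
$\mathtt{if}$-node, call the second child \emph{selected} if $\A$ accepts the
first subtree, and the third child otherwise. The program halts iff $\halt$ can
be reached in the new tree by a path that leaves $\mathtt{if}$-nodes only
through selected children. This is expressible in MSO, so
Lemma~\ref{lem:count} applies, uniformly in $\A$.

If $h$ is finite-valued, a trivial automaton can check that there is no such
path. At an $\mathtt{if}$-node it guesses the selected child, continues there,
and verifies the guess on the first subtree. This is possible because on finite
trees trivial automata effectively recognise every regular language.
\end{proof}

\section{Readers of Arbitrary Type}\label{sec:impred}

A reader whose type mentions data can use functionals over the data as the
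states of an automaton. Thus a scheme that can tell $N$ data terms apart can
run automata with $\exp_k(N)$ states on the answers of the oracle. This may let
it tell more terms apart. By Lemma~\ref{lem:count}, decidability forces the
process to stop.

\begin{prop}\label{prop:contract}
If MSO is decidable for all $h$-schemes, then $h$ is contracting. For
finite-valued $h$, decidability for trivial automata suffices.
\end{prop}
\begin{proof}
Fix $k$. Let $s$ be the number of sorts and $\ell=k+s$. Then
$\exp_\ell(n)\ge\exp_k(sn)$ for $n\ge1$.

\smallskip\noindent\emph{Games as trees.}
We use the terminals $\vee,\wedge,\true,\false$ and unary
$\mathtt p_0,\dots,\mathtt p_{k+1}$. A tree over them is a game. Eve moves at
$\vee$ and Adam at $\wedge$. Eve wins at $\true$ and $\bot$ and loses at
$\false$. Passing $\mathtt p_c$ has priority $c$, and all other moves have
priority $0$. A closed term is \emph{won} if Eve wins its tree, which is an MSO
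property. For the second claim we give $\mathtt p_c$ priority $0$ as well, so
that a trivial automaton recognises the property.

Write $r\rightsquigarrow r'$ if $r'$ is reached by finitely many reductions and
steps of the form
\[
(e_1\wedge r_1)\vee(e_2\wedge r_2)\rightsquigarrow r_j,\qquad
\text{where $e_j$ is won and $e_{3-j}$ is not.}
\]
Such a step skips moves of priority $0$ at which a player who deviates loses.
So these steps, even if made throughout a tree, do not affect the winner.

\smallskip\noindent\emph{Basic terms.}
Let $\Bool=\iota\to\iota\to\iota$, with the two projections
$\pi_1,\pi_2\colon\Bool$. Put $\rho_{\kappa,0}=\kappa$ and
$\rho_{\kappa,j+1}=\rho_{\kappa,j}\to\Bool$. For $j\le\ell$, a \emph{predicate
on} $\rho_{\kappa,j}$ is a closed term of type $\rho_{\kappa,j+1}$. The
\emph{basic} terms are generated as follows, where all ingredients are basic.
\begin{enumerate}
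\item[(a)] Closed data terms are basic.
\item[(b)] On every $\rho_{\kappa,j}$ with $j\le\ell$ we have the predicates
$\lambda x.\pi_1$ and $\lambda x.\pi_2$. From predicates $g,g_1,g_2$ we form
$\lambda x\,z_1z_2.\;g\,x\,(g_1\,x\,z_1z_2)\,(g_2\,x\,z_1z_2)$.
\item[(c)] From a predicate $g$ on the result sort of $f\in\Omega$ and data
terms $d_i$ we form $\lambda x.\,g\,(f(d_1,\dots,x,\dots,d_n))$.
\item[(d)] From $r\colon\rho_{\kappa,j}$ with $j<\ell$ we form the predicate
$\lambda g.\,g\,r$ on $\rho_{\kappa,j+1}$.
\item[(e)] Let $\rho=\rho_{\kappa,\ell}$, and let $n$ be the arity of a letter
of $\Delta$. A \emph{transition} is a term
$\lambda x\,b\,\varphi_1\dots\varphi_n.\,e$ with $x\colon\rho$,
$b\colon\Bool$ and $\varphi_i\colon\rho\to\iota$, where $e$ is one of
\begin{gather*}
b\,\true\,\false,\qquad b\,\false\,\true,\qquad
b\,(\mathtt p_c(\varphi_i\,r))\,(\mathtt p_{c+1}(\varphi_i\,r)),\\
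b\,(e_1\vee e_2)\,(e_1\wedge e_2),\qquad
b\,(e_1\wedge e_2)\,(e_1\vee e_2),\qquad g\,x\,e_1\,e_2 .
\end{gather*}
Here $c\le k$, $r\colon\rho$, $g$ is a predicate on $\rho$, and
$e_j=\gamma_j\,x\,b\,\vec\varphi$ for transitions $\gamma_1,\gamma_2$.
\item[(f)] From $r\colon\rho$ and transitions
$\vec\gamma=(\gamma_a)_{a\in\Delta}$ of the appropriate arities we form, on any
sort, the predicate
\[
\lambda x\,z_1z_2.\;(\Sim\qu x\,\vec\gamma\,\pi_1\,r\wedge z_1)\vee
(\Sim\qu x\,\vec\gamma\,\pi_2\,r\wedge z_2).
\]
It uses a reader, one for each $\rho$, with the rules
\[
\Sim[a(\vec y)]\,\vec\gamma\,b\,x=\gamma_a\,x\,b\,
(\Sim[y_1]\,\vec\gamma\,b)\dots(\Sim[y_n]\,\vec\gamma\,b).
\]
\end{enumerate}
Each of the finitely many ways of forming a term in (b)--(f) is a non-terminal
applied to the ingredients.

Call $b\colon\Bool$ \emph{true} if $b\,r_1r_2\rightsquigarrow r_1$ for all
closed $r_1,r_2$, and \emph{false} if always $b\,r_1r_2\rightsquigarrow r_2$.
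These exclude each other, as $b\,\true\,\false$ shows. Closed data terms are
\emph{total}, and a predicate $g$ is total if $g\,r$ is true or false for all
total $r$. We show two claims by simultaneous induction on basic terms.
\begin{itemize}
\item Basic predicates are total.
\item For a basic transition $\gamma$ and total $r$ there is a positive Boolean
formula over triples $(i,c,r')$, with $c\le k$ and $r'$ total, that has the
following property. Up to $\rightsquigarrow$, the term
$\gamma\,r\,\pi_1\,\vec\varphi$ is this formula, with $(i,c,r')$ read as
$\mathtt p_c(\varphi_i r')$. Likewise $\gamma\,r\,\pi_2\,\vec\varphi$ is the
dual formula, with $(i,c,r')$ read as $\mathtt p_{c+1}(\varphi_i r')$.
\end{itemize}
Cases (b)--(e) are immediate from the induction hypothesis. In case (f), the
formulas of $\vec\gamma$ define an alternating automaton whose states are total
terms. Up to $\rightsquigarrow$, the tree of
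$\Sim\qu d\,\vec\gamma\,\pi_1\,r$ is its acceptance game on $h(d)$ from $r$,
and with $\pi_2$ we get the dual game. For finite $h(d)$ these two games have
no infinite plays, so priorities are irrelevant. In either setting exactly one
of the two terms is won. Hence the predicate is total, and it is true of $d$
iff this automaton accepts $h(d)$.

\smallskip\noindent\emph{The congruence.}
Form a finite signature $\Omega'$. Its sorts are those of $\Omega$, the types
of predicates and transitions, and $\Bool$. Its operations are those of
$\Omega$, those in (b)--(f), and the application of a predicate to an argument.
Let $K$ be the set of true closed $\Omega'$-terms of sort $\Bool$.

A $K$-program becomes an $h$-scheme as follows. Read the new sorts as types and
the new operations as non-terminals. Put $\test\,b\,z_1z_2=b\,z_1z_2$ at sort
$\Bool$ and $\test\,x\,z_1z_2=z_2$ at the other sorts. Replace $+$, $\halt$ and
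$\fail$ by $\wedge$, $\false$ and $\true$. Reductions of the program become
$\rightsquigarrow$-steps, so the program halts iff the start symbol of the
scheme is not won. This is decidable by assumption. By Lemma~\ref{lem:count},
applied to $\Omega'$, the set $K$ is regular.

For $d,d'\in T_\Omega$ of equal sort, let $d\sim d'$ if the same basic
predicates are true of both. Since $K$ is regular, $\sim$ has a finite number
$N$ of classes. By (c) it is a congruence.

Take a sort $\kappa$ with $n\ge N/s$ classes. We claim that for $j\le\ell$
there is a set $D_j$ of $\exp_j(n)$ basic terms of $\rho_{\kappa,j}$, any two
of which are separated by a basic predicate. For $j=0$ take representatives of
the classes. Given $D_j$, case distinctions as in (b) define every subset of
$D_j$ by a basic predicate. These predicates form $D_{j+1}$, and they are
separated by (d).

Finally, consider an automaton with at most $\exp_k(N)\le\exp_\ell(n)$ states
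and priorities at most $k$. We may take its states from $D_\ell$. By case
distinction on the state, (e) expresses its transition function. Then (f) gives
a basic predicate that is true of $d$ iff the automaton accepts $h(d)$. So it
does not distinguish $h(d)$ from $h(d')$ when $d\sim d'$.
\end{proof}

\section{Arithmetic as an Oracle}\label{sec:arith}

Let $\Omega$ be a finite set of computable functions on the \emph{positive}
integers that contains $1$ and the successor. Let $h_\Omega$ map a closed term
to the numeral of its value. For $t,m\ge1$ write $x\equiv_{t,m}y$ if $x=y$, or
if $x,y\ge t$ and $m$ divides $x-y$. There are fewer than $t+m$ classes, and
the class of $x$ is determined by $\min(x,t)$ and $x\bmod m$.

\begin{lem}\label{lem:crit}
Suppose that from $t_0,m_0$ one can compute $t\ge t_0$ and a multiple $m$ of
$m_0$ such that $\Omega$ preserves $\equiv_{t,m}$. Then $h_\Omega$ is
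reflecting. Conversely, if $h_\Omega$ is reflecting, then every $m_0$ has a
multiple $m$ such that $\Omega$ preserves $\equiv_{t,m}$ for some $t$.
\end{lem}
\begin{proof}
The numerals accepted by an automaton effectively form a union of classes of
some $\equiv_{t_0,m_0}$. This gives the first claim. For the second, take the
coarsest congruence for which the terms with value divisible by $m_0$ form a
union of classes. It is finite and identifies terms of equal value. So it
induces an equivalence of finite index on the positive integers that $\Omega$
preserves. Being preserved by the successor, this is some $\equiv_{t,m}$, and
$m_0$ must divide $m$.
\end{proof}

\begin{defi}
The \emph{iterate} of $g(x,\vec y)$ is the function
$(n,x,\vec y)\mapsto g(\cdot,\vec y)^n(x)$. The \emph{loop functions} are the
functions on the positive integers generated from $1$, projections, addition,
multiplication and factorial by composition and iteration.
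\end{defi}

Exponentiation is a loop function, and so is each of Knuth's arrow operations.
We show that the residues of a loop function at a prime never depend on
residues at larger primes.

\begin{defi}
A computable function $f$ is \emph{tame} if it is monotone, preserves every
$\equiv_{t,1}$, and has the following property. Given a prime power $p^e$, one
can compute $t$ and a product $u$ of primes smaller than $p$ such that
$f(\vec x)\bmod p^e$ depends only on the $\equiv_{t,p^eu}$-classes of the
$x_i$.
\end{defi}

\begin{lem}\label{lem:chain}
Given finitely many tame functions, $t_0$ and $m_0>1$, one can compute
$t\ge t_0$ and primes $p_1\le\dots\le p_l$ such that the functions preserve
$\equiv_{t,p_1\cdots p_j}$ for all $0\le j\le l$. Moreover, $p_1\cdots p_l$ is
$m_0$ times a product of primes smaller than the largest prime factor of $m_0$.
\end{lem}
\begin{proof}
Start with $t=t_0$ and $m=m_0$. Go through all primes $p$ in decreasing order,
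beginning with the largest prime factor of $m_0$. For each function and each
power $p^e>1$ dividing the current $m$, take $t'$ and $u$ from tameness.
Replace $t$ by $\max(t,t')$ and $m$ by $\mathrm{lcm}(m,u)$. This changes only
the exponents of primes not yet treated. Let $p_1\cdots p_l$ be the final $m$.

If $p^e$ divides $p_1\cdots p_j$, then so does the corresponding $p^eu$. Hence
the classes of the arguments modulo $\equiv_{t,p_1\cdots p_j}$ determine the
value modulo $p_1\cdots p_j$. They also determine its minimum with $t$.
\end{proof}

\begin{prop}\label{prop:loop}
Loop functions are tame. If $\Omega$ consists of loop functions, $h_\Omega$ is
reflecting.
\end{prop}
\begin{proof}
The second claim follows from the first by Lemmata~\ref{lem:chain}
and~\ref{lem:crit}. The initial functions are tame with $u=1$ and $t=p^e$. For
a composition, apply Lemma~\ref{lem:chain} with $m_0=p^e$ to the functions
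composed.

Let $g$ be tame. Its iterate inherits monotonicity and all preserved
equivalences in the arguments $x$ and $\vec y$. So we fix these, omit $\vec y$,
and study $x_n=g^n(x)$ for $n\ge1$.

If $x_1\ge x$, then $x_2\ge x_1$ by monotonicity. If $x_1<x$, then
$x\equiv_{x_1,1}x_1$, so $x_1\equiv_{x_1,1}x_2$, and again $x_2\ge x_1$. Hence
$(x_n)$ is non-decreasing. In the sequence $\min(x_n,t)$ each member determines
the next, so this sequence is constant from $n=t$ on. Thus the iterate is
monotone and preserves $\equiv_{t,1}$.

Given $p^e$, apply Lemma~\ref{lem:chain} to $g$ with $m_0=p^e$, and put
$m_j=p_1\cdots p_j$. We show by induction on $j$ that modulo $\equiv_{t,m_j}$
the sequence $(x_n)$ eventually has the period $n_j=p_1!\cdots p_j!$. We have
just seen this for $j=0$. For the step, $g^{n_{j-1}}$ maps the
$\equiv_{t,m_{j-1}}$-class of a late $x_n$ into itself. That class splits into
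at most $p_j$ classes of $\equiv_{t,m_j}$, on which $g^{n_{j-1}}$ acts. The
length of every cycle of this action divides $p_j!$, as required.

As $\equiv_{t,m_l}$ has fewer than $t+m_l$ classes, the periodicity starts by
$n=t+m_l$. Also $m_l$ divides $n_l$. So the value of the iterate modulo $p^e$
depends only on the $\equiv_{t+m_l,n_l}$-classes of $n$, $x$ and $\vec y$.
Exactly $e$ of the $p_j$ equal $p$ and the others are smaller. Therefore $n_l$
is $p^e$ times a product of primes smaller than $p$.
\end{proof}

\begin{rem}\label{rem:zero}
It is essential that every loop runs at least once. If $0$ is admitted,
iterating a constant function gives a zero test. With it we obtain $n\bmod 2$
and then $n\bmod 3$, by iterating cyclic permutations of $\{0,1\}$ and
$\{0,1,2\}$. Let $g(x)=x+1$ if $3$ divides $x$, and $g(x)=x+2$ otherwise. Then
$g^n(0)=\lfloor 3n/2\rfloor$, and this function of $n$ preserves no
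$\equiv_{t,m}$ with $m$ even. By the argument of Lemma~\ref{lem:crit}, the
resulting oracle is not reflecting.
\end{rem}

\begin{prop}\label{prop:poly}
Let $f$ be a polynomial in one variable with rational coefficients that maps
positive integers to positive integers. Let $\Omega$ consist of $1$, the
successor and $f$. Then $h_\Omega$ is reflecting iff the derivative $f'$ maps
integers to integers.
\end{prop}
\begin{proof}
Let $D$ be a common denominator of the coefficients. By Taylor's formula,
\[
f(x+m)-f(x)=m\,(f'(x)+mr)\qquad\text{with }Dr\in\mathbb Z.
\]
So if $D$ divides $m$, then $m$ divides this difference iff $f'(x)$ is an
integer. The latter condition has period $D$ in $x$. Moreover, $f$ is constant
or satisfies $f(x)\ge x$ for large $x$. Both directions now follow from
Lemma~\ref{lem:crit}.
\end{proof}

\section{Model Checking}\label{sec:mc}

Model checking asks, given a scheme and a sentence or automaton, whether the
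denoted tree has the property described.

\begin{thm}\label{th:main}
For every oracle $h$ the following are equivalent.
\begin{enumerate}
\item MSO model checking is decidable for predicative $h$-schemes of arbitrary
level.
\item MSO model checking is decidable for predicative $h$-schemes of level at
most $2$.
\item The oracle $h$ is reflecting.
\end{enumerate}
If $h$ is finite-valued, MSO may be replaced by trivial automata in (1) or (2).
\end{thm}
\begin{proof}
Clearly (1) implies (2), and Proposition~\ref{prop:reflect} leads from (2)
to~(3), also in the variant for trivial automata. Assume (3). By
Remark~\ref{rem:delay} we may suppose that the tree contains no $\bot$.
Translate the sentence into an automaton. Proposition~\ref{prop:dec} computes
an adequate congruence and the winner of its proof game. By
Theorem~\ref{th:sound} this decides acceptance.
\end{proof}

\begin{thm}\label{th:all}
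MSO model checking is decidable for all $h$-schemes iff $h$ is reflecting and
contracting. If $h$ is finite-valued, the same condition characterises
decidability for trivial automata.
\end{thm}
\begin{proof}
Sufficiency follows as above from Proposition~\ref{prop:dec} and
Theorem~\ref{th:sound}. Necessity is Propositions~\ref{prop:reflect}
and~\ref{prop:contract}.
\end{proof}

By Example~\ref{ex:contract} the two theorems describe different classes of
oracles. It remains to see that we have gained new trees.

\begin{cor}\label{cor:arith}
MSO model checking is decidable for predicative schemes that compute with loop
functions. The trees they denote properly include the trees of all ordinary
recursion schemes.
\end{cor}
\begin{proof}
Decidability follows from Proposition~\ref{prop:loop} and
Theorem~\ref{th:main}. Their proofs are uniform in the definitions of the
functions used. We show that no ordinary scheme denotes the comb of
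Example~\ref{ex:tower}. Growth bounds of this kind are known~\cite{KP}; we
derive one from the proof game.

Suppose some ordinary scheme does. Let $\top$ be a new terminal of arity $0$.
Take a trivial automaton with $O(i)$ states that walks to the $i$-th side
branch and rejects iff it finds the leaf $\mathtt a$ there. In particular it
accepts $\top$ from every state. By Theorem~\ref{th:sound}, Adam wins the proof
game. All priorities are $0$, so he can win within $n_i$ moves, where $n_i$ is
the number of judgements. This number is elementary in $i$.

Replace each non-terminal $F$ by copies $F^0,\dots,F^{n_i+1}$. The body of
$F^0$ is $\top$, and that of $F^{j+1}$ is $e_F$ with all non-terminals indexed
by $j$. Start from $S^{n_i+1}$. The first $n_i$ moves of the proof game are
unchanged, so Adam still wins. The new tree is a finite part of the comb, cut
off by $\top$, and it must therefore contain the whole $i$-th side branch.

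This tree is the normal form of a simply-typed lambda term whose size is
elementary in $i$ and whose types do not depend on $i$. For types of bounded
level, the length of reductions, and hence the size of the normal form, is
elementary in the size of the term~\cite{Beckmann}. So $\exp_i(1)$ would have
an elementary bound in $i$, which is false.
\end{proof}

\begin{exa}
The sum $1+\dots+x$ has derivative $x+\frac12$, whereas $1^3+\dots+x^3$ has
derivative $x(x+1)(2x+1)/2$. Apply Proposition~\ref{prop:poly} and
Theorem~\ref{th:main}. With the successor and the first sum, predicative
schemes of level $2$ are undecidable even for trivial automata. With the
successor and the second sum, MSO is decidable at all levels.
\end{exa}

\begin{rem}
Level $2$ in Theorem~\ref{th:main} cannot be lowered. Let $d_n$ be a complete
binary term of height $n$ whose leaves are replaced by the numerals
$1,\dots,2^n$. Let $h(d)$ be a single node telling whether $d$ is one of the
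$d_n$. This set of terms is not regular, since under any finite congruence two
of the numerals in a large $d_n$ are interchangeable. In a predicative scheme
of level $1$, every queried term is produced by a straight-line program whose
number of registers is bounded effectively by the scheme. Producing $d_n$ takes
at least $n$ registers~\cite{PH}. So for each such scheme we can replace $h$ by
a reflecting oracle, and MSO is decidable at level $1$.
\end{rem}

Theorems~\ref{th:main} and~\ref{th:all} reduce decidability to questions about
the oracle alone, but for a particular oracle these may still be difficult. For
instance, we do not know whether every increasing linear recurrence sequence of
order three can be added to the successor. By Lemma~\ref{lem:crit} this depends
on whether every number has a multiple $m$ such that the eventual period of the
sequence modulo $m$ divides $m$.

\end{document}
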